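# Absence of a third-order BEC transition in harmonically trapped gases with dipolar or weak long-range forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose-Einstein condensation (BEC) in a harmonic trap has been proposed to be a third-order transition, signalled by a diverging derivative of the global compressibility. We disprove this for two families of interacting gases, starting from the many-body Hamiltonian and assuming nothing about critical behaviour. The atoms have a hard core and an arbitrary short-range potential. In addition they carry either a dipole moment, the trap being flattened along the dipoles, or a weak repulsive tail $r^{-3-\sigma}$ with $0<\sigma<1/3$, the trap having any shape. However weak the added force, the compressibility is continuously differentiable along every isotherm. For dipolar atoms its temperature derivative has no jump and no logarithmic or power divergence on almost every isotherm. For strictly short-range forces we obtain a conditional result: under XY scaling this derivative has no peak at the transition.

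PACS: 67.85.-d, 05.70.Ce, 05.70.Fh

A trapped atomic cloud has no walls and no uniform pressure, and its phase transitions need not resemble those of a fluid in a box. Romero-Rochin et al. [1] mapped the phase diagram of $^{87}$Rb using the volume parameter $\mathcal V=1/\omega_x\omega_y\omega_z$ and its conjugate pressure parameter $\Pi$. The compressibility parameter $K_T$ stayed finite through BEC and changed curvature there. They suggested that $(\partial K_T/\partial T)_{N/\mathcal V}$ diverges in the thermodynamic limit, as it does for the ideal gas. The transition would then be of third order in Ehrenfest's sense.

Global susceptibilities have since been measured in more detail [2,3], but theory is divided. Reyes-Ayala et al. [4] obtain the proposed divergence from a model equation of state. Earlier, Damle et al. [5] had combined the local density approximation (LDA) with XY scaling and found a singular free energy with exponent $7/2-\alpha\approx3.5$, which means fourth order. Both analyses assume the critical behaviour of the uniform gas. Deriving that behaviour from a Hamiltonian remains an open problem. A proof of condensation itself, for dilute hard spheres at low temperature, has only just appeared [6].

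In this work we exclude third order without knowing the critical behaviour. A long-range force limits how fast the density can vary with the chemical potential, and the trap does the rest. The first of these ideas has a history. It appears for infinitely weak and long-ranged potentials in Refs. [7]. Van Enter, and Spivak and Kivelson, argued that slowly decaying repulsion forbids phase coexistence [8], and Biskup, Chayes and Kivelson proved this for Ising spins [9]. We use their competition between surface and tail energies, in quantitative form and for continuum bosons. Thermodynamic limits with dipolar forces were treated in zero field in Refs. [10] and for classical lattice dipoles in a field in Ref. [11].

We begin with the model, setting $k_B=1$. Bosons of mass $m$ have a hard core of diameter $a>0$. Outside the core the pair potential is $u+w$. Here $u$ is any even function with $|u(\mathbf r)|\le Cr^{-6}$, possibly zero, and $w$ is one of

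$$
\text{(D)}\quad w=d^2\,\frac{1-3z^2/r^2}{r^3},\qquad\qquad
\text{(P)}\quad w=\frac{\varepsilon}{r^{3+\sigma}},\quad 0<\sigma<\tfrac13 .
$$

The strengths $d^2$ and $\varepsilon$ are positive and may be arbitrarily small. Case (D) describes spin-polarized atoms, including $^{87}$Rb, with their magnetic interaction retained.

The trap is $U(\boldsymbol\xi)=m\xi^2/2$, with $\boldsymbol\xi=(\omega_xx,\omega_yy,\omega_zz)$, and all frequencies tend to zero. In case (D) we also let $\omega_x/\omega_z$ and $\omega_y/\omega_z$ tend to zero, as slowly as desired. With $\Xi$ the grand partition function and primes denoting $\partial/\partial\mu$,

$$
\Pi(\mu,T)=\lim\frac{T\ln\Xi}{\mathcal V},\qquad \frac N{\mathcal V}=\Pi',\qquad K_T=\frac{\Pi''}{\Pi'^{\,2}} .\tag{1}
$$

This is the $\Pi$ measured in Ref. [1]. Indeed, replacing $U$ by $sU$ multiplies the limit by $s^{-3/2}$. Since $\ln\Xi$ is convex in $s$, it follows that $2\langle\sum_iU_i\rangle/3\mathcal V\to\Pi$.

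We shall prove two statements, valid in every phase of the gas.

**(i)** For every $T>0$ the limit (1) exists, $\Pi'''$ exists for all $\mu$, and locally

$$
|\Pi'''(\mu_2)-\Pi'''(\mu_1)|\le C|\mu_2-\mu_1|^{\theta-1/2},\qquad
\theta=\begin{cases}1&\text{(D)}\\[2pt] \dfrac{1-\sigma}{1+\sigma}&\text{(P)}.\end{cases}\tag{2}
$$

In both cases $\theta>1/2$, and $K_T$ is continuously differentiable along every isotherm.

**(ii)** In case (D), for almost every $T$, the derivative $(\partial K_T/\partial T)_{N/\mathcal V}$ has no jump and no logarithmic or power divergence at any point of the isotherm.

Isotherms cross a transition line $\mu_c(T)$. By (i), a singular term $|\mu-\mu_c(T)|^{\tau}$ in $\Pi$ must therefore have $\tau\ge5/2+\theta>3$, so the transition is at least of fourth order.

The proofs use the variational principle. For a state $\Gamma$ on Fock space that respects the hard core, put $\mathcal G_\mu(\Gamma)=\langle H-\mu N\rangle-TS(\Gamma)$. This functional is convex, and its minimum is $-T\ln\Xi$. We write $\rho$ and $\rho_2$ for the one- and two-body densities of $\Gamma$. Constants $C$ may depend on $T$, the interaction and an upper bound for $\mu$, but not on the lengths introduced below.

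Call a potential $v$, set to zero inside the core, *tempered* if $|v|\le C(1+r)^{-3-\sigma'}$ for some $\sigma'>0$. Because of the hard core, $\sum_j|v(\mathbf r-\mathbf r_j)|$ is uniformly bounded, so the interaction energy lies between $\pm e_0N$ for some constant $e_0$. For such potentials $T\ln\Xi/|\Lambda|$ converges, along cubes $\Lambda$ with Dirichlet walls, to a pressure $p(\mu,T)$ [12]. It is jointly convex, and its derivative $n=p'$ is bounded by close packing.

The Golden-Thompson inequality gives, for a state confined to a region $D$ and any function $\lambda(\mathbf r)<0$,

$$
E_{\rm kin}-TS-\int\lambda\rho\ \ge\ -\int_Dp_{\rm id}(\lambda(\mathbf r))\,d^3r,\tag{3}
$$

where $p_{\rm id}$ is the ideal Bose pressure. Thus $p$ and $n$ decay exponentially as $\mu\to-\infty$. Comparison with hard spheres at chemical potential $\mu-e_0$ shows that $p>0$.

We also need localization in Fock space [13]. Given real Lipschitz functions with $\sum_j\chi_j^2=1$, a state $\Gamma$ has marginals $\Gamma_j$ living on the supports of the $\chi_j$. The positions in $\Gamma_j$ are those of $\Gamma$, each atom being retained independently with probability $\chi_j^2$. Moreover,

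$$
S(\Gamma)\le\sum_jS(\Gamma_j),\qquad
\sum_jE_{\rm kin}(\Gamma_j)=E_{\rm kin}(\Gamma)+\frac{\hbar^2}{2m}\int\rho\sum_j|\nabla\chi_j|^2 .\tag{4}
$$

These facts show that LDA is exact for tempered potentials, as is known in related settings [14]. For any continuous $U\ge c_0\xi^2-C$ with $c_0>0$,

$$
\lim\frac{T\ln\Xi}{\mathcal V}=\int p(\mu-U(\boldsymbol\xi))\,d^3\xi .\tag{5}
$$

For the lower bound, fill the region $\max_i|\xi_i|\le R$ with cubes of side $\ell$, separated by gaps $2a$. Take the product of their Gibbs states at the local chemical potentials. The energy between cubes, per unit volume, vanishes as $\ell\to\infty$.

For the upper bound, apply (4) to cubes covering that region and overlapping in layers of width $a$, with the exterior as one further piece. The gradient term and the energy between pieces again vanish per unit volume as $\ell\to\infty$. Each cube contributes at most its own $T\ln\Xi$. By (3), the exterior contributes at most $\mathcal V\int p_{\rm id}(\mu+e_0-U)$ over its own range of $\boldsymbol\xi$. Letting $\omega_i\to0$, then $\ell\to\infty$, and then $R\to\infty$ proves (5).

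A second consequence of (4) will be used twice. Cut a cube $\Lambda$ into cells by one family of equidistant planes, or by three orthogonal families, with spacings at least $\ell\ge8a$. Let $\phi$ be $0$ within distance $a$ of the planes, $\pi/2$ beyond distance $2a$, and linear in the distance in between. Put $\chi_j=\sin\phi$ on cell $j$, and $\chi_0=\cos\phi$.

Averaged over the offset of the planes, the corridors around them have volume $O(|\Lambda|/\ell)$ and hold $O(|\Lambda|/\ell)$ atoms. This bounds the gradient term in (4), as well as the energy of all pairs with an atom in a corridor. By (3) with constant $\lambda$, it also gives $E_{\rm kin}(\Gamma_0)-TS(\Gamma_0)\ge-C|\Lambda|/\ell$. Discarding $\Gamma_0$, we obtain for tempered $v$, on average over offsets,

$$
\sum_{j\ge1}\mathcal G_\mu(\Gamma_j)\le\mathcal G_\mu(\Gamma)-\frac12\iint v\,1_{\rm sep}\,\rho_2+\frac{C|\Lambda|}{\ell}.\tag{6}
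$$

Here $1_{\rm sep}$ indicates that the two points lie in different cells.

We now turn to the dipolar gas, whose potential is not tempered. Let $\eta$ be a smooth radial probability density supported in $r\le a/4$, and put $\nu=\sum_i\eta(\cdot-\mathbf r_i)$. The balls are disjoint, so $\nu\le C$ and $\|\nu\|^2=CN$ in the $L^2$ norm. Let $M$ be the Fourier multiplier

$$
M(\mathbf k)=b\,k_z^2/k^2,\qquad b=4\pi d^2 .
$$

Its kernel is $w+(b/3)\delta(\mathbf r)$, and $w$ is harmonic away from the origin. By the mean value property the dipolar energy is exactly $\frac12(\nu,M\nu)$, apart from a constant per atom that we absorb in $\mu$.

Choose a smooth nonincreasing $\zeta$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Replacing $M$ by $M_L=M\,[1-\zeta(Lk)]$ gives a tempered potential. Its pressure $p_L$ decreases with $L$. Since $0\le M_L\le b$, the bounds on the pressure noted above hold uniformly in $L$. Define

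$$
\tilde p_L(\mu)=\min_n\left[p_L(\mu-bn)+\tfrac12bn^2\right],\qquad p=\lim_{L\to\infty}\tilde p_L .\tag{7}
$$

The minimizer is $n=\tilde p_L'(\mu)$, and it is a slope of the convex function $p_L$ at $\mu-bn$. Hence $n$ and $\mu-bn$ are both nondecreasing in $\mu$. This property passes to the limit, so $n=p'$ obeys

$$
0\le n(\mu_2)-n(\mu_1)\le(\mu_2-\mu_1)/b,\qquad \mu_1<\mu_2 .\tag{8}
$$

We claim that (5) holds in the flattened harmonic trap with this $p$.

For the upper bound, let $g(\mathbf r)=\tilde p_L'(\mu-U(\boldsymbol\xi))$. Since $M-M_L\ge0$,

$$
\tfrac12(\nu,M\nu)\ge\tfrac12(\nu,M_L\nu)+(\nu,(M-M_L)g)-\tfrac12(g,(M-M_L)g).
$$

At $\mathbf k=(\omega_xq_1,\omega_yq_2,\omega_zq_3)$ with $q_3\neq0$, the multiplier $M-M_L$ tends to $b$. This is the only place where the flattening is used. Plancherel's theorem and dominated convergence give $(M-M_L)g=bg+e$ with $\|e\|^2=o(\mathcal V)$.

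For any $\delta>0$ we have $|(\nu,e)|\le C\delta N+\|e\|^2/4\delta$. Also $(\nu,g)=\sum_i[g(\mathbf r_i)+o(1)]$, uniformly in the positions. Apply (5) to the $M_L$ gas in the potential $U+bg$ and let $\delta\to0$. The result is

$$
\limsup\frac{T\ln\Xi}{\mathcal V}\le\int\left[p_L(\mu-U-bg)+\tfrac12bg^2\right]d^3\xi=\int\tilde p_L(\mu-U)\,d^3\xi .
$$

Letting $L\to\infty$ gives the upper bound.

For the lower bound we build the cloud from independent needles. Fix $\lambda\le\mu$ and a slope $n$ of $p_L$ at $\lambda$. There are states $\Gamma$ of the $M_L$ gas in large cubes with $N/|\Lambda|\to n$ and $\mathcal G_\lambda/|\Lambda|\to-p_L(\lambda)$. One takes Gibbs states at chemical potentials approaching $\lambda$, mixing those from the two sides if $p_L$ has a kink there.

Take a box $Q$ with all sides at least $\ell$, and a cutoff $\chi$ on it as in (6). Let $\gamma$ be the uniform mixture of the marginals of $\Gamma$ on all translates $Q+\mathbf s$ that meet $\Lambda$, each shifted back to $Q$. As $\Lambda$ grows, its density is $[n+o(1)]\chi^2$.

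The field $\nu$ of a marginal differs from $1_{Q+\mathbf s}\,\nu$ only near the faces, by a function of squared norm $O(|Q|/\ell)$. Since $M$ is bounded, their dipolar energies differ by $O(|Q|\ell^{-1/2})$. Furthermore,

$$
\int d^3s\,(1_{Q+\mathbf s}\nu,\,M\,1_{Q+\mathbf s}\nu)=|Q|\,(\nu,(M*F_Q)\nu),\qquad F_Q=\frac{|\hat 1_Q|^2}{(2\pi)^3|Q|},
$$

where $F_Q$ is a probability density in $\mathbf k$. Let $\mathcal G^0$ omit the dipolar energy, and let $\mathcal G_\lambda(\gamma)$ include it in full. Equation (6) with $v=u$ and the concavity of the entropy give

$$
\frac{\mathcal G_\lambda(\gamma)}{|Q|}\le\frac{\mathcal G_\lambda^0(\Gamma)+\frac12\langle(\nu,(M*F_Q)\nu)\rangle}{|\Lambda|}+C\ell^{-1/2}+o(1).\tag{9}
$$

To choose $Q$, fix a small $\delta>0$. Take $Q_0$ with unit square base and so long in $z$ that $h=M*F_{Q_0}$ satisfies $h(0)\le\delta$. This is possible because $F_{Q_0}$ concentrates on $k_z=0$ as the box lengthens. The function $h$ is continuous, and $h-M\to0$ as $k\to\infty$. So there are $k_-<k_+$ such that $h\le2\delta$ for $k\le k_-$ and $h\le M+\delta$ for $k\ge k_+$.

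Put $\ell=\delta^{-2}$, $\ell_j=\ell\,(k_+/k_-)^j$ and $Q_j=\ell_jQ_0$, for $j=1,\dots,J$ with $J\ge b/\delta$. Then $M*F_{Q_j}(\mathbf k)=h(\ell_j\mathbf k)$. For each $\mathbf k$, at most one $j$ has $k_-<\ell_jk<k_+$. The average over $j$ is therefore at most $M+3\delta$ everywhere, and at most $2\delta$ when $k\le k_-/\ell_J$. With $L=2\ell_J/k_-$ this yields

$$
\frac1J\sum_jM*F_{Q_j}\le M_L+3\delta\quad\text{for all }\mathbf k .
$$

By (9), at least one of the boxes carries a state with $\mathcal G_\lambda(\gamma)\le-[p_L(\lambda)-C\delta]\,|Q|$.

Now divide the region $\max_i|\xi_i|\le R$ into finitely many boxes on which $U$ varies by less than $\delta$. In each, put $n=\tilde p_L'(\mu-U)$ and $\lambda=\mu-U-bn$, and tile it with independent copies of the corresponding $\gamma$. The energy between needles due to $u$ is $O(1/\ell)$ per unit volume. If $\bar\nu_i$ is the mean field of needle $i$, the dipolar energy between needles is

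$$
\frac12\sum_{i\neq i'}(\bar\nu_i,M\bar\nu_{i'})\le\frac b2\Big\|\sum_i\bar\nu_i\Big\|^2,
$$

because $0\le M\le b$. This is at most $bn^2/2+C\delta$ per unit volume. The total grand potential per unit volume is thus at most

$$
-p_L(\lambda)-bn^2+\tfrac12bn^2+C\delta=-\tilde p_L(\mu-U)+C\delta\le-p(\mu-U)+C\delta .
$$

Letting $\delta\to0$ and then $R\to\infty$ proves the claim.

We next consider case (P). Here (5) applies directly, and we need a substitute for (8). Let $\Gamma^{(1)}$ and $\Gamma^{(2)}$ be Gibbs states in $\Lambda$ at points $\mu_1<\mu_2$ where $p$ is differentiable. Let $\mu$ be the midpoint and $\Gamma$ their equal mixture. Convexity of $\mathcal G_\mu$ in the state and of $\ln\Xi$ in $\mu$ gives

$$
\mathcal G_\mu(\Gamma)\le-T\ln\Xi(\mu)+\tfrac14\Delta\mu\,\Delta N .\tag{10}
$$

Cut $\Lambda$ into slabs of width $\ell$, and use the product $\bigotimes_{j\ge1}\Gamma_j$ of the marginals of $\Gamma$ as a trial state. The corridors ensure that it respects the hard core. Between different slabs its pair density is $\rho\otimes\rho$, except in the corridors.

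Average over the offset and also over the direction of the planes, a device familiar from Coulomb systems [15]. Two points at distance $r$ are then separated with probability

$$
q(r)=\int_0^1\min(1,rt/\ell)\,dt=\begin{cases}r/2\ell,&r\le\ell,\\ 1-\ell/2r,&r\ge\ell.\end{cases}
$$

Since $q\le r/2\ell$, the potential $u$ contributes only $O(|\Lambda|/\ell)$ across the cuts. With $W=wq$, equations (6) and (10) and the variational principle give

$$
\frac12\iint_{r>a}W\,(\rho_2-\rho\otimes\rho)\le\tfrac14\Delta\mu\,\Delta N+\frac{C|\Lambda|}\ell .\tag{11}
$$

The kernel $W$, taken for all $r>0$, is integrable and positive definite. Indeed, $rW=\varepsilon r^{-1-\sigma}q(r)/r$ is decreasing, so

$$
\hat W(k)=\frac{4\pi}k\int_0^\infty rW\sin kr\,dr\ge0 .
$$

Because $q\ge1/2$ for $r\ge\ell$, we also have $\hat W(0)\ge2\pi\varepsilon\ell^{-\sigma}/\sigma$.

Next, $W\le Cr^{-2-\sigma}/\ell$ and $|dW/dr|\le Cr^{-3-\sigma}/\ell$. Hence $\eta*\eta*W$ differs from $W1_{r>a}$ by at most $C(1+r)^{-3-\sigma}/\ell$, and its value at the origin is $O(1/\ell)$. Up to $O(|\Lambda|/\ell)$, the left side of (11) therefore equals

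$$
\tfrac12\big\langle(\nu-\bar\nu,\,W*(\nu-\bar\nu))\big\rangle,\qquad\bar\nu=\langle\nu\rangle_\Gamma .
$$

In the two components of $\Gamma$, the mean of $\nu-\bar\nu$ is $\mp f/2$, where $f$ is the difference of their mean fields. By positivity and Jensen's inequality, the last expression is at least $\frac18(f,W*f)$. The function $f$ is bounded, is supported within $a$ of $\Lambda$, and has integral $\Delta N$. Schwarz's inequality then gives

$$
(f,W*f)\ge\frac{(f,W*1_\Lambda)^2}{(1_\Lambda,W*1_\Lambda)}=\left[\hat W(0)(\Delta n)^2+o(1)\right]|\Lambda| .
$$

Letting $\Lambda$ grow in (11), we find for every $\ell\ge8a$

$$
\frac{\pi\varepsilon}{\sigma}\,\ell^{-\sigma}(\Delta n)^2\le\Delta\mu\,\Delta n+\frac C\ell .
$$

Thus $\Delta n\le C[\ell^\sigma\Delta\mu+\ell^{(\sigma-1)/2}]$. For small $\Delta\mu$ we choose $\ell=(\Delta\mu)^{-2/(1+\sigma)}$ and obtain

$$
0\le n(\mu_2)-n(\mu_1)\le C(\mu_2-\mu_1)^\theta .\tag{12}
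$$

Monotonicity extends this to all $\mu_1<\mu_2$ below any fixed bound. By (8), it holds in case (D) as well, with $\theta=1$.

The trap now supplies the remaining smoothness. Integrating (5) over angles, with $c=4\pi\sqrt2\,m^{-3/2}$,

$$
\Pi=c\int_0^\infty E^{1/2}p(\mu-E)\,dE,\qquad\Pi''=\frac c2\int_0^\infty E^{-1/2}n(\mu-E)\,dE .\tag{13}
$$

The second form, which also appears in Ref. [4], follows by one integration by parts. A further differentiation gives

$$
\Pi'''=\frac c4\int_0^\infty\frac{n(\mu)-n(\mu-E)}{E^{3/2}}\,dE .\tag{14}
$$

For smooth $n$ this is another integration by parts. In general one mollifies $n$. By (12) the integrand is dominated by $CE^{-3/2}\min(E^\theta,1)$, which is integrable because $\theta>1/2$. The mollified expressions therefore converge locally uniformly.

Shifting $\mu$ by $\delta$ changes the numerator in (14) by at most $C\min(E,\delta)^\theta$, and integration gives (2). Since $\Pi'>0$ and $\Pi''>0$, $K_T$ is a continuously differentiable function of $\mu$, of $\Pi$, or of $N/\mathcal V$. This proves (i).

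For dipolar atoms the bound is explicit. The numerator is at most $\min(E/b,n(\mu))$, so

$$
0\le\Pi'''\le c\sqrt{n(\mu)/b}.
$$

Equation (14) also explains why the ideal gas is a misleading guide. Its density has a square-root singularity, the marginal case $\theta=1/2$, and this produces the logarithm.

We now analyze the temperature derivative in case (D). Using subscripts for partial derivatives, understood weakly in $T$,

$$
\left(\frac{\partial K_T}{\partial T}\right)_{N/\mathcal V}=\frac1{\Pi_\mu^2}\left[\Pi_{\mu\mu T}-\frac{\Pi_{\mu T}\,\Pi_{\mu\mu\mu}}{\Pi_{\mu\mu}}\right].\tag{15}
$$

The pressure (7) is jointly convex in $(\mu,T)$. After mollification, (8) therefore gives $p_{\mu T}^2\le p_{\mu\mu}p_{TT}\le p_{TT}/b$.

Since $p$ is positive and increases with $T$, convexity also gives $\int_{T_1}^{T_2}p_{TT}\,dT\le p(\mu,2T_2)/T_2$. The right side decays exponentially as $\mu\to-\infty$. Removing the mollifier and using Fubini's theorem, we conclude that for almost every $T$ the function $n_T=p_{\mu T}$ is square integrable on each half-line $\mu\le\mu_0$, even with an exponential weight.

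For such $T$, equation (13) shows that $\Pi_{\mu T}$ is continuous in $\mu$. Only $X=\Pi_{\mu\mu T}$ can then be singular in (15). Again by (13), $X$ is the convolution of $n_T$ with $(c/2)E^{-1/2}$. Setting $n_T=0$ above $\mu_0$, which does not affect $X$ below $\mu_0$, we get

$$
\frac1\delta\int|X(\mu+\delta)-X(\mu)|^2d\mu=C\int\frac{|e^{ik\delta}-1|^2}{\delta|k|}\,|\hat n_T(k)|^2dk\ \longrightarrow\ 0\quad(\delta\to0).
$$

The limit follows by dominated convergence, the fraction on the right being at most $2$.

By Schwarz's inequality, the averages of $X$ over any two adjacent intervals of length $\delta$ then differ by $o(1)$. This excludes a jump. Halving $\delta$ repeatedly shows that the average over an interval of length $\delta$ ending at any given point is $o(|\ln\delta|)$. This excludes a logarithmic or power divergence and proves (ii).

For $w=0$, equation (13) still holds and $K_T$ is continuous, but we have no proof of (12). What can be said is conditional on the XY scaling used in Ref. [5]. Put $t=\mu-\mu_c$, and suppose that

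$$
n'={\rm const}+(A_\pm/\alpha)|t|^{-\alpha}+o(|t|^{-\alpha}),
$$

where $A_\pm>0$, the upper sign refers to the normal side $t<0$, and $n'$ is bounded elsewhere. By (13), the leading part of $\Pi'''(\mu)-\Pi'''(\mu_c)$ is

$$
\frac c{2\alpha}\int A_\pm|x|^{-\alpha}\left[(t-x)_+^{-1/2}-(-x)_+^{-1/2}\right]dx=B_\pm|t|^{1/2-\alpha}.
$$

The integral converges for $|\alpha|<1/2$ and reduces to Euler's Beta function $\mathrm B$:

$$
B_+=-\frac{c\,\mathrm B(\frac12,1-\alpha)}{2\alpha}A_+\tan\pi\alpha,\qquad
\frac{B_-}{B_+}=\frac{1-(A_-/A_+)\cos\pi\alpha}{\sin\pi\alpha}.
$$

The exponent is that of Ref. [5], and the ratio is universal. The published values $\alpha=-0.0151(3)$ and $(1-A_+/A_-)/\alpha=4.01(5)$ [16] give $B_-/B_+=-1.23(2)$. The amplitudes have opposite signs. Under this hypothesis the derivative of $K_T$ passes through the transition with a vertical tangent and no extremum. The peak inferred in Ref. [1] would then lie away from $T_c$.

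Harmonic confinement of an interacting Bose gas thus does not by itself produce a third-order transition. An arbitrarily weak tail added to any of the short-range potentials considered here rules one out, and so does the atoms' own magnetic interaction in a flattened trap. These statements constrain whatever transition occurs, and we have not proved that condensation takes place in these models. Two cases remain without an unconditional proof: strictly short-range forces, and dipolar atoms at fixed aspect ratio, as in the elongated trap of Ref. [1]. For the first, equation (14) shows that it would suffice to prove (12) with any exponent above $1/2$.
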